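# Monodromy groups of all prime positive braids, and framed mapping class groups in genus at least three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferretti proved that, with finitely many exceptions, the monodromy group of a prime positive braid knot other than $T(2,n)$ is a framed mapping class group. We show that there are no exceptions, and we determine the monodromy group of every prime positive braid, whatever the number of components of its closure. The main tool is a new proof of the Calderon–Salter generation theorem, which lowers its genus bound from 5 to the optimal value 3.

## 1. Introduction

Let $\beta$ be a positive braid word on $N$ strands in which every generator occurs. The fibre surface $\Sigma_\beta$ of its closure has one disc per strand and one band per letter. Two consecutive occurrences of a generator determine a curve on $\Sigma_\beta$, called a *brick*. The bricks form a basis of $H_1(\Sigma_\beta)$, and any two meet at most once. Their intersection graph is the *linking graph* $\Lambda_\beta$.

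We call $\beta$ *prime* if $\Lambda_\beta$ is connected and has at least two vertices. Equivalently, the closure is a prime link other than the Hopf link ([Cr], [F, §2]). The *monodromy group* $MG(\beta)\le \mathrm{Mod}(\Sigma_\beta)$ is generated by the Dehn twists about the bricks.

For a framing $\phi$ of a surface $S$, let $\mathrm{Mod}(S)[\phi]$ be the stabilizer of its homotopy class relative to the boundary. A curve is *admissible* if it is nonseparating and has winding number zero. There is a unique framing $\phi_\beta$ for which all bricks are admissible, and $MG(\beta)\le\mathrm{Mod}(\Sigma_\beta)[\phi_\beta]$.

### Previous results

The best earlier results that I know are the following.

* Ferretti [F, Theorem 2] proved that $MG(\beta)=\mathrm{Mod}(\Sigma_\beta)[\phi_\beta]$ for prime positive braid knots other than $T(2,n)$, with finitely many exceptions. His method also covers many links. He left the general case open, including two explicit infinite families [F, Remarks 5.1 and 5.2].
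* Calderon and Salter [CS, Theorem B] proved that a framed mapping class group is generated by the twists about a tree of admissible curves that contains $E_6$ and spans a subsurface of genus at least 5, together with one admissible twist for each further handle. They suggested that 5 could probably be lowered to 3.
* Portilla Cuadrado and Salter [PS] identified the geometric monodromy group of a plane curve singularity not of type $A_n$ or $D_n$ with a framed mapping class group in genus at least 5. They deduced that the monodromy representation is not injective in genus at least 7.
* Hamenstädt [H] proved that on the *closed* surface of genus 3 the $E_6$ twists generate the stabilizer of an odd 4-spin structure.

### New results

Call a graph a *line graph* if one can assign to each vertex a two-element set, repetitions allowed, so that two vertices are adjacent exactly when their sets have exactly one common element.

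For $m\ge2$, let $H_m$ be the double cover of a disc branched at $m+1$ points. The braid group $B_{m+1}$ embeds in $\mathrm{Mod}(H_m)$ and preserves a unique framing $\phi$. Let $H_{m,k}$ be $H_m$ with $k\ge 0$ open discs removed, and put
$$\mathcal H_{m,k}=\{f\in \mathrm{Mod}(H_{m,k})[\phi] : \text{the image of } f \text{ in } \mathrm{Mod}(H_m)\text{ lies in }B_{m+1}\}.$$
This group is a semidirect product $P_k(H_m)\rtimes B_{m+1}$, where $P_k$ denotes the pure surface braid group.

**Theorem A.** *Let $\beta$ be a prime positive braid, and let $g$ be the genus of $\Sigma_\beta$.*

1. *If $\Lambda_\beta$ is not a line graph, then $g\ge3$ and $MG(\beta)=\mathrm{Mod}(\Sigma_\beta)[\phi_\beta]$.*
2. *If $\Lambda_\beta$ is a line graph, then for some $m,k$ a homeomorphism $\Sigma_\beta\to H_{m,k}$ carries $MG(\beta)$ to $\mathcal H_{m,k}$. In this case $MG(\beta)$ equals $\mathrm{Mod}(\Sigma_\beta)[\phi_\beta]$ if $g=1$, and has infinite index in it if $g\ge2$.*

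**Corollary B.** *Suppose that $\beta$ is prime, that its closure is not a torus link $T(2,n)$, and that no unknotted component has total linking number 2 with the other components. Then $MG(\beta)=\mathrm{Mod}(\Sigma_\beta)[\phi_\beta]$. In particular, Ferretti's theorem holds without exceptions.*

**Theorem C.** *Let $(S,\phi)$ be any framed surface of genus at least 3, and let $G=\mathrm{Mod}(S)[\phi]$.*

1. *The group $G$ is finitely generated, is generated by admissible twists, and acts transitively on admissible curves. Its abelianization is a quotient of $\mathbb Z/24$.*
2. *Let $S'$ be obtained from $S$ by attaching a 1-handle, and extend $\phi$ to $S'$. Let $a$ be a curve of winding number zero that runs once over the handle and meets $S$ in a nonseparating arc. Then $\mathrm{Mod}(S')[\phi]=\langle G,T_a\rangle$.*
3. *Suppose $S$ is a regular neighbourhood of admissible curves that pairwise meet at most once, and that their intersection graph is a tree containing $E_6$. Then their twists generate $G$.*

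Generation by admissible twists fails in genus 2 (Remark 4.3).

**Corollary D.** *For every isolated plane curve singularity not of type $A_n$ or $D_n$, the geometric monodromy group is the stabilizer of the Hamiltonian framing, the vanishing cycles are exactly the admissible curves, and the monodromy representation is not injective.*

This includes $E_6$, $E_7$ and $E_8$, for which non-injectivity is due to Wajnryb. For the links excluded in Corollary B, Theorem A computes the group from the braid word. I do not prove that the answer depends only on the link.

Several ideas are borrowed. Framed push groups come from [Sa] and [CS]. Graphs of curves of winding number $\pm1$ were used for spin structures in [H], and the connectivity argument uses Putman's trick [Pu]. The alternative between line graphs and $E_6$ is known for transvection groups over $\mathbb F_2$; see [Se], [Cu]. We do not use the generation theorems of [CS] or [H], or the case analysis of [F].

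## 2. Framings and push groups

Surfaces are compact, connected and oriented, with nonempty boundary. Mapping classes fix the boundary pointwise. Curves are simple and closed, and two curves are *dual* if they cross exactly once. A *torus* always means a one-holed torus. We write $S\setminus c$ for $S$ cut along $c$. We freely use the chain and lantern relations, change of coordinates, and the Birman exact sequence [FM].

The winding number $\phi(u)$ of an oriented curve has the following standard properties ([HJ], [CS, §2], [RW]).

**(W1)** $\phi(T_v u)=\phi(u)+\langle u,v\rangle\phi(v)$.

**(W2)** The winding numbers of the boundary components of a subsurface, oriented with the subsurface on the left, add up to its Euler characteristic.

**(W3)** Framings relative to the boundary form a torsor over $H^1(S,\partial S)\cong H_1(S)$. With a suitable sign in this identification, $\delta(f)=f_*\phi-\phi$ satisfies
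$$\delta(fh)=\delta(f)+f_*\delta(h),\qquad \delta(T_v)=\phi(v)[v],\qquad \mathrm{Mod}(S)[\phi]=\delta^{-1}(0).$$
The map $\delta$ is natural under inclusions of framed surfaces. It depends only on the winding numbers of curves. These are determined by their values on curves forming a basis of $H_1(S)$, and those values can be prescribed freely.

**(W4)** On a surface of genus at least 2 with one boundary component, two framings are in the same mapping class group orbit exactly when they have the same Arf invariant [RW, Theorem 2.9]. This invariant is $\sum(\phi(u_i)+1)(\phi(v_i)+1) \bmod 2$, for a geometric symplectic basis $(u_i,v_i)$.

Collapse a boundary component $d$ to a point, and let $\gamma$ be a simple loop based there, with left and right push-offs $\gamma',\gamma''$. Pushing $d$ along $\gamma$ is the map $T_{\gamma'}T_{\gamma''}^{-1}$. By (W2),
$$\phi(\gamma')-\phi(\gamma'')=\varepsilon\,(1+\phi(d)) \tag{1}$$
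for a universal sign $\varepsilon$. So if $\phi(d)=0$, this push changes $\phi(u)$ by $\varepsilon\langle u,\gamma\rangle$.

**Lemma 2.1.** *(a) Every torus contains dual curves with winding numbers $0$ and $r$, for a unique $r\ge0$ called its type.*

*(b) Suppose a framed surface has genus at least 2, or has positive genus and a boundary component of winding number zero. Then it contains nonseparating curves of every winding number.*

*Proof.* Part (a) follows from (W1) and the Euclidean algorithm. Part (b) follows from (W4) in the first case and from (1) in the second. ∎

### Push groups

Let $W$ be a framed surface of positive genus with at least two boundary components. Suppose one of them, $d$, has $\phi(d)=-1$. The framing extends to the surface $\widehat W$ obtained by capping $d$ with a disc with centre $p$.

The kernel $\widetilde\Pi_d$ of $\mathrm{Mod}(W)\to\mathrm{Mod}(\widehat W)$ is a central extension of $\pi_1(\widehat W,p)$ by $\langle T_d\rangle$. On this kernel $\delta$ is a homomorphism to $\mathbb Z[d]\cong\mathbb Z$, and $\delta(T_d)=-[d]$. So each $\gamma\in\pi_1(\widehat W,p)$ has a unique lift $P(\gamma)$ preserving the framing. These lifts form the *push group* $\Pi_d$.

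A *unit curve* in a framed surface $S$ of genus at least 2 is a nonseparating curve $c$ with $\phi(c)=\pm1$. Exactly one of the two new boundary components of $W=S\setminus c$ has winding number $-1$. We write $S_c$ for $\widehat W$, and $\Pi_c\le\widetilde\Pi_c$ for the images of the two groups in $\mathrm{Mod}(S)$.

The following facts hold both when $W=S$ and when $W=S\setminus c$. They follow from (W3) and (1), since no nonzero power of $T_d$ preserves the framing of $S$.

**(P1)** For a simple loop $\gamma$ we have $P(\gamma)=T_{\gamma'}T_{\gamma''}^{-1}T_d^{\,j}$, where $j=\pm\phi(\gamma)$.

**(P2)** If $f\in\mathrm{Mod}(W)$ maps into $\mathrm{Mod}(S)[\phi]$, then $fP(\gamma)f^{-1}=P(f\gamma)$ in $\mathrm{Mod}(S)$.

**(P3)** For a unit curve $c$ we have $\Pi_c=\widetilde\Pi_c\cap\mathrm{Mod}(S)[\phi]$. Hence $f\Pi_cf^{-1}=\Pi_{f(c)}$ for $f\in \mathrm{Mod}(S)[\phi]$.

**Lemma 2.2.** *Let $\Gamma\le\mathrm{Mod}(S)[\phi]$. Let $X\subset\widehat W$ be a subsurface containing the capping disc, with $P(\pi_1X)\subset\Gamma$. Let $e\subset W$ be a curve with $T_e\in\Gamma$ that meets $X$ in one nonseparating arc. Then $P(\pi_1(X\cup e))\subset\Gamma$.*

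*Proof.* Take a loop $\gamma$ in $X$ that crosses the arc once. By (P2), $P(T_e\gamma)\in\Gamma$. The loop $T_e\gamma$ runs exactly once along $e\setminus X$, so together with $\pi_1X$ it generates $\pi_1(X\cup e)$. ∎

A *tree configuration* is a set of curves that pairwise meet at most once and whose intersection graph is a tree. It *spans* its regular neighbourhood, which we frame so that all its curves have winding number zero.

Two leaves are *twins* if they meet the same curve at consecutive intersection points along that curve. Twins cobound a pair of pants with a boundary component $d$ of the spanned surface, and $\phi(d)=-1$ by (W2).

**Lemma 2.3.** *In this situation, the group generated by the twists of the configuration contains $\Pi_d$.*

*Proof.* After capping $d$, the twins bound an annulus. By (P1), the push along its core is the quotient of their two twists. Add the other curves one at a time, keeping the union connected, and apply Lemma 2.2 at each step. ∎

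## 3. The graph of unit curves

In Sections 3 and 4, $S$ has genus $g\ge3$. We write $G=\mathrm{Mod}(S)[\phi]$, and $\mathcal T$ for the normal subgroup of $G$ generated by the admissible twists.

Given an admissible curve $a$, let $\bar S$ be obtained from $S\setminus a$ by collapsing the two new boundary components to marked points $x,y$. It has genus $g-1\ge2$. Curves in $\bar S$ that avoid $x$ and $y$ are regarded as curves in $S$. By (1), pushing either point along a simple loop $\gamma$ changes $\phi(u)$ by $\varepsilon\langle u,\gamma\rangle$. We write $\mathrm{Mod}(\bar S;x,y)$ for the mapping class group fixing each marked point.

**Proposition 3.1.** *Let $\mathcal U$ be the graph whose vertices are the unit curves, with an edge between two curves that meet at most once. Then $\mathcal U$ is connected.*

*Proof.* Fix an admissible curve $a$. A *block* is a torus in $\bar S$ that contains one of $x,y$ in its interior and misses the other. By Lemma 2.1(b), a block $Z$ and its complement both contain unit curves. So all unit curves in $Z$ lie in one component $\kappa(Z)$ of $\mathcal U$.

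*Step 1: comparing two blocks.* Take a torus in $\bar S$ containing both points. Identify it with $\mathbb R^2/\mathbb Z^2$ minus a small disc about $(\frac34,\frac34)$, so that $x=(0,0)$ and $y=(\frac12,\frac12)$. Let $u_x,u_y$ be the horizontal circles through the two points and $v_x,v_y$ the vertical ones. Thin neighbourhoods $Z_x$ of $u_x\cup v_x$ and $Z_y$ of $u_y\cup v_y$ are blocks. We claim that $\kappa(Z_x)=\kappa(Z_y)$.

Let $u$ be the horizontal circle at height $\frac14$. Let $t$ and $s$ be the upward pushes of $x$ along $v_x$ and of $y$ along $v_y$. They commute. Orient $u$ so that $\phi(t^is^ju)=\phi(u)+i+j$.

The curves $tu$ and $su$ are obtained by sliding $u$ over $x$ and over $y$, along disjoint arcs that leave $u$ on the same side. So they lie in an annulus $A\subset \bar S$, one of whose boundary components is isotopic to $u$ in the complement of $x,y$.

Suppose $\phi(t^is^ju)=0$. The complement of $t^is^jA$ is connected, has positive genus, and has a boundary component of winding number zero. It therefore contains a unit curve. This curve is disjoint from the unit curves $t^{i+1}s^ju$ and $t^is^{j+1}u$.

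It follows that, with $n=1-\phi(u)$, all curves $t^is^ju$ with $i+j=n$ lie in one component of $\mathcal U$. The curve $t^nu$ can be isotoped into $Z_x$, and $s^nu$ into $Z_y$. This proves the claim.

*Step 2: invariance under braiding.* Let $M$ be the set of $f\in\mathrm{Mod}(\bar S;x,y)$ such that $\kappa(hfZ_x)=\kappa(hZ_x)$ for all $h\in \mathrm{Mod}(\bar S;x,y)$. It is a subgroup. Step 1 gives $\kappa(hZ_x)=\kappa(hZ_y)$ for every $h$, so $M$ contains the stabilizers of both $Z_x$ and $Z_y$.

In particular, $M$ contains the pushes of $y$ along all loops missing $u_x\cup v_x$, and along $u_y$ and $v_y$. These loops generate $\pi_1(\bar S-x,y)$. Indeed, the complement of $u_x\cup v_x$ is connected, the loop $v_y$ crosses only $u_x$, once, and the loop $u_y$ crosses only $v_x$, once.

By symmetry, $M$ contains all pushes of $x$. So it contains the kernel $P_2(\bar S)$ of $\mathrm{Mod}(\bar S;x,y)\to\mathrm{Mod}(\bar S)$. This kernel is normal, and every block containing $x$ has the form $hZ_x$. Hence $\kappa(fZ)=\kappa(Z)$ for every such block $Z$ and every $f\in P_2(\bar S)$.

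*Step 3: all unit curves that miss $a$ and are nonseparating in $\bar S$ lie in one component $\kappa(a)$.* Suppose two such curves $w,w'$ are isotopic in $\bar S$ with the points forgotten. Since their complements are connected, $w'=f(w)$ for some $f\in P_2(\bar S)$. Choose a block $Z$ containing $w$ and $x$. Then $w'\subset fZ$, so by Step 2 both curves lie in $\kappa(Z)$.

Any two dual curves of $\bar S$ can be isotoped in $\bar S$ into one block. Pushing the marked point inside this block turns either of them into a unit curve. The graph of nonseparating curves of $\bar S$, with edges between dual curves, is connected [FM, §4.1]. The claim follows.

*Step 4: varying $a$.* Let $a,a'$ be admissible curves in disjoint tori. By Lemma 2.1(b), $S\setminus(a\cup a')$ contains a nonseparating unit curve, so $\kappa(a)=\kappa(a')$. Every torus is disjoint from another one. So for a torus $Y\subset S$, the component $\kappa(a)$ is the same for all admissible $a\subset Y$. Call it $\lambda(Y)$. Disjoint tori have the same $\lambda$.

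Take the standard Humphries-type twist generators of $\mathrm{Mod}(S)$ [FM, §4.4], and let $Y$ be a neighbourhood of the first two curves of the chain. Since $g\ge3$, each generator $f=T_e^{\pm1}$ either preserves $Y$, or is such that $Y\cup e$ misses some torus. In both cases $\lambda(hfY)=\lambda(hY)$ for all $h\in\mathrm{Mod}(S)$. Thus $\lambda$ is constant.

Every unit curve misses some torus $Y$, and lies in $\lambda(Y)$ by Step 3. ∎

**Proposition 3.2.** *Let $c$ be a unit curve and $a$ an admissible curve dual to it. Then $\mathcal T=\langle\Pi_c,T_a\rangle$, and this group acts transitively on admissible curves.*

Such an $a$ always exists: twist any dual curve about $c$.

*Proof.* First, $\Pi_c$ is transitive on the admissible curves dual to $c$. Two such curves $a_1,a_2$ give embedded arcs in $S_c$ from $p$ to the same boundary component. These arcs are ambient isotopic if $p$ is allowed to move. So $P(\gamma)a_1=T_c^{\,j}a_2$ for some $\gamma$ and $j$, and (W1) forces $j=0$.

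Put $\Gamma=\langle\Pi_c,T_a\rangle$, and let $c'$ be in the orbit $\Gamma c$. By (P3) and the first paragraph, every admissible curve dual to $c'$ is in $\Gamma a$. If $c''$ is a unit curve dual to $c'$, then $a'=T_{c'}^{\pm1}c''$ is admissible for one choice of sign. It is dual to $c'$, and $c''=T_{a'}^{\pm1}c'$. Hence $c''\in\Gamma c$.

Two disjoint unit curves have a common dual curve, and twisting it about one of them makes it a unit curve. So by Proposition 3.1, $\Gamma c$ contains every unit curve.

Every admissible curve $a'$ has dual curves of all winding numbers. To see this, choose a nonseparating unit curve $w$ in $S\setminus a'$ and a curve dual to both $a'$ and $w$, and twist about $w$. In particular, $a'$ is dual to a unit curve, so $a'\in\Gamma a$. This proves transitivity and the inclusion $\mathcal T\subset\Gamma$.

It remains to show $\Pi_c\subset\mathcal T$. Every nonseparating curve of $S_c$ lies in a subsurface of genus 2 with one boundary component. By (W4), this subsurface is either spanned by a chain of four admissible curves (Arf invariant 1), or has a geometric symplectic basis of admissible curves (Arf invariant 0). In both cases its fundamental group is normally generated by admissible curves.

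Since $\pi_1(S_c)$ is generated by nonseparating simple loops, it is normally generated by admissible simple loops $\gamma$. For these, (P1) gives $P(\gamma)=T_{\gamma'}T_{\gamma''}^{-1}\in\mathcal T$. As $\mathcal T$ is normal in $G$, we get $\Pi_c\subset\mathcal T$. ∎

## 4. Admissible twists generate

**Lemma 4.1.** *For every torus $Y\subset S$ we have $T_{\partial Y}\in\mathcal T$.*

*Proof.* Passing to a subsurface, we may assume that $S$ has genus 3 and one boundary component.

The assertion depends only on the type of $Y$. Indeed, take two tori of type $r$, each with a basis of winding numbers $(0,r)$. By (W4), applied to complementary subsurfaces of genus 2, these extend to geometric symplectic bases of $S$ with equal winding numbers. A mapping class carrying one basis to the other lies in $G$.

For type 0, use the chain relation. A torus of type 1 contains a unit curve $c$, and $Y\setminus c$ is a pair of pants. Apply (P1) to the core of the annulus obtained by capping. This gives $T_{\partial Y}T_c^{\,j}\in\Pi_c$ for some $j$. Since $T_{\partial Y}\in G$, we have $j=0$. Thus $T_{\partial Y}\in\Pi_c\subset\mathcal T$.

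For the other types, consider a chain $a,b,e$ with $a$ and $e$ admissible. Let $c,c'$ be the boundary curves of its neighbourhood, and let $Y$ be a neighbourhood of $a\cup b$. Cutting the neighbourhood of the chain along $a$ gives a four-holed sphere, in which the lantern relation reads
$$T_a^2\,T_cT_{c'}=T_{\partial Y}T_eT_{e'}. \tag{2}$$
By (W2), $\phi(c)=\phi(c')=-1$ and $\phi(e')=0$. The curve $e'$ has odd intersection number with $b$, so it is admissible. Hence $T_cT_{c'}\in\mathcal T$ if and only if $T_{\partial Y}\in\mathcal T$.

Now choose a unit curve $w$ and a curve $w'$ that together bound a subsurface of genus 1, on the side for which $\phi(w)=-1$. Then $\phi(w')=-1$ as well. Both sides of $w\cup w'$ have genus 1. Choose admissible curves $a$ and $e$ in tori on opposite sides. Choose a curve $b$ that crosses $a,w,e,w'$ once each, in this cyclic order. After twisting about $w$, we may assume $\phi(b)=0$.

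The boundary curves $c,c'$ of the chain $a,b,e$ are the band sums of $a$ and $e$ along the two arcs of $b$. Label them so that $c$ misses $w'$ and $c'$ misses $w$. Let $\tau=T_w^{\pm1}$ and $\tau'=T_{w'}^{\pm1}$, with signs chosen so that each raises $\phi(b)$ by one.

The chain $a,\ \tau^i\tau'^jb,\ e$ has boundary curves $\tau^ic$ and $\tau'^jc'$. Its first two curves span a torus of type $|i+j|$. The elements $m_{i,j}=T_{\tau^ic}\,T_{\tau'^jc'}$ satisfy
$$m_{i,0}\,m_{i+1,0}^{-1}=T_{\tau^ic}T_{\tau^{i+1}c}^{-1}=m_{i,1}\,m_{i+1,1}^{-1}. \tag{3}$$
So for $i\ge0$, the assertion for types $i$ and $i+1$ implies it for type $i+2$. ∎

**Proposition 4.2.** $G=\mathcal T$.

*Proof.* Let $f\in G$, and fix an admissible curve $a$.

*Step 1: reduction to a point push.* If $b$ is an admissible curve dual to $a$, then $T_bT_a^2T_b$ reverses the orientation of $a$. So by Proposition 3.2, after multiplying by an element of $\mathcal T$ we may assume that $f$ preserves the oriented curve $a$.

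The stabilizer of the oriented curve $a$, modulo $\langle T_a\rangle$, is $\mathrm{Mod}(\bar S;x,y)$. Since $T_a\in\mathcal T$, the map $\delta$ and membership in $\mathcal T$ both make sense on this quotient.

The group $\mathrm{Mod}(\bar S;y)$ is generated by twists about nonseparating curves, since $\bar S$ has genus at least 2 [FM, §4.4]. Each such curve can be made admissible by pushing $x$. So we may further assume that $f$ lies in the kernel
$$F=\pi_1(\bar S-y,x)$$
of the map that forgets $x$.

Put $\pi=\pi_1(\bar S,x)$. The kernel of $F\to\pi$ is generated by pushes along simple loops around $y$. In $S$ these are twists about boundaries of tori, so they lie in $\mathcal T$ by Lemma 4.1. Thus $\delta$ and membership in $\mathcal T$ make sense on $\pi$, and we regard $f$ as an element of $\pi$.

*Step 2: some commutators lie in $\mathcal T$.* Call a pair $(\gamma,\eta)$ of simple loops at $x$ *unlinked* if they meet only at $x$, they do not cross there, and $\gamma$ is nonseparating. We claim that then $[\gamma,\eta]\in\mathcal T$.

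Take the loops to avoid $y$. A neighbourhood of their union corresponds to a four-holed sphere $L\subset S$. One of its boundary curves is $a$, and another, $c$, is parallel to $\gamma$. Pushing $y$ does not change the classes of $\gamma$ and $\eta$ in $\pi$, but it can change $\phi(c)$ by any integer. So we may assume $\phi(c)=-1$ with $L$ on the left.

The element $[\gamma,\eta]$ is represented by a commutator in $\mathrm{Mod}(L)$. This group acts trivially on $H_1(L)$, so $\delta$ vanishes on its commutators. Capping $c$ turns $L$ into a pair of pants, whose mapping class group is abelian. So the commutator lies in $\widetilde\Pi_c\cap G=\Pi_c\subset\mathcal T$, as claimed.

Let $R\le\pi$ be generated by the commutators of unlinked pairs. It is invariant under all homeomorphisms fixing $x$, and so it is normal.

*Step 3: the quotient $\pi/R$.* Take standard generators of $\pi$: loops $u_i,v_i$ for the $g-1$ handles, and loops $d_l$ around boundary components. Modulo $R$, the generators of each handle commute with those of all other handles and with every $d_l$. For $l\ne l'$, a suitable product of $u_1^{\pm1}$ and $d_l$ is a nonseparating simple loop unlinked from $d_{l'}$. So the $d_l$ also commute with each other.

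The first two handles form a subsurface with boundary word $[u_1,v_1][u_2,v_2]$, where $[u,v]=uvu^{-1}v^{-1}$. Put $e=v_1^{-1}u_2$. The automorphism
$$u_1\mapsto u_1e,\qquad v_1\mapsto e^{-1}v_1e,\qquad u_2\mapsto e^{-1}u_2e,\qquad v_2\mapsto v_2e$$
fixes $e$ and the boundary word. By the Dehn–Nielsen–Baer theorem it is induced by a homeomorphism of the subsurface fixing its boundary. Hence $(u_1e,v_2e)$ is unlinked. Modulo $R$ we obtain
$$1=[u_1v_1^{-1}\cdot u_2,\ v_1^{-1}\cdot v_2u_2]=[u_1,v_1^{-1}]\,[u_2,v_2].$$
Thus $[u_2,v_2]=v_1^{-1}[u_1,v_1]v_1$. This element lies in the subgroups of both handles, so it is central, and it equals $z=[u_1,v_1]$. The same argument applies to every other handle. So the commutator subgroup of $\pi/R$ is generated by $z$.

*Step 4: conclusion.* For a simple loop $\gamma$ at $x$,
$$\delta(\gamma)=\phi(\gamma')[\gamma']-\phi(\gamma'')[\gamma''].$$
By (1), the image of this class in $[a]^\perp/\mathbb Z[a]=H_1(\bar S)$ is $\varepsilon[\gamma]$. Pushes act trivially on $H_1(\bar S)$, so the image of $\delta(\gamma)$ is $\varepsilon[\gamma]$ for every $\gamma\in\pi$.

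Since $\delta(f)=0$, the loop $f$ is null-homologous. By Step 3, $f\in z^jR$ for some $j$. One push-off of $z$ bounds a torus in $S$. The other cobounds a subsurface of genus 1 with $a$, so it has class $\pm[a]$ and winding number $\pm2$. Therefore $0=\delta(f)=\delta(z^j)=\pm2j[a]$. Hence $j=0$, and $f\in\mathcal T$ by Step 2. ∎

**Proof of Theorem C(1).** By Propositions 3.2 and 4.2,
$$G=\mathcal T=\langle\Pi_c,T_a\rangle \tag{4}$$
for any unit curve $c$ and any admissible curve $a$ dual to it. The group $\Pi_c$ is finitely generated, so $G$ is too.

By transitivity, all admissible twists have the same class $\theta$ in the abelianization, which is therefore generated by $\theta$. The last paragraph of the proof of Proposition 3.2 shows that $\Pi_c$ maps to zero. So boundary twists of tori of type 1 map to $0$. Those of type 0 map to $12\theta$, by the chain relation. By (2), equation (3) with $i=-1$ now gives $-12\theta=12\theta$. ∎

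**Remark 4.3.** Take a surface of genus 2 with one boundary component and a geometric symplectic basis of admissible curves. The function $\phi+1$ is a quadratic form on mod 2 homology. It takes the value 1 only on classes lying in one of the two handles. So admissible twists preserve the mod 2 homology of each handle. A mapping class exchanging the two handles and their bases preserves $\phi$, and is not a product of admissible twists.

## 5. Handles and trees

**Proof of Theorem C(2).** Put $\alpha=a\cap S$. The surface $S\setminus\alpha$ is connected and has genus at least 2, so it contains a nonseparating unit curve $c$. The arc $\alpha$ is nonseparating in $S_c$. By Lemma 2.2 with $X=S_c$, the group $\langle G,T_a\rangle$ contains the push group of $c$ in $S'$. It also contains the twist about an admissible curve of $S$ dual to $c$. Now apply (4) to $S'$. ∎

**Proof of Theorem C(3).** By part (2) we can add leaves one at a time, so it suffices to treat $E_6$ itself. Let the curves be a chain $a_1,\dots,a_5$ and a curve $a_0$ meeting $a_3$. Let $\Gamma$ be the group generated by their twists.

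The curves $a_0,a_2,a_3,a_4$ span a surface $V$ of genus 1 with three boundary curves $c_{02},c_{24},c_{04}$. Here $c_{ij}$ cobounds a pair of pants with $a_i$ and $a_j$. The complement $O$ of $V$ is a four-holed sphere whose fourth boundary component is $\partial S$. The arc $o_1=a_1\cap O$ joins $c_{02}$ to $c_{24}$. The disjoint arc $o_5=a_5\cap O$ joins $c_{24}$ to $c_{04}$.

The curve $c=c_{04}$ is a unit curve dual to $a_5$. By (4), it suffices to prove $\Pi_c\subset\Gamma$.

Let $X$ be a neighbourhood of $V\cup o_1$, and let $\widehat X\subset S_c$ be $X$ with $c$ capped. The surface $X$ is spanned by $a_0,\dots,a_4$, and in this configuration $a_0$ and $a_4$ are twins. By Lemma 2.3, $P(\pi_1\widehat X)\subset\Gamma$.

Similarly, let $X'$ be a neighbourhood of $V\cup o_5$. Its boundary consists of $c_{02}$ and the curve $d\subset O$ surrounding $c_{24}\cup o_5\cup c_{04}$. Let $d'$ bound a neighbourhood of the chain $a_2,\dots,a_5$. Then $c_{02},d,d'$ bound a pair of pants in $X'$. Lemma 2.3 for the twins $a_0,a_2$ in $X'$, together with (P1), shows that $T_dT_{d'}^{-1}T_{c_{02}}^{\,j}\in\Gamma$ for some $j$. The chain relation gives $T_{d'}\in\Gamma$. Hence
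$$f=T_dT_{c_{02}}^{\,j}\in\Gamma,$$
and $f$ is supported away from $c$.

Choose an arc $\rho\subset O$ from $c$ to $\partial S$ that misses $o_1\cup o_5$ and crosses $d$ once. The surface $S_c\setminus\rho$ deformation retracts onto $\widehat X$. So $\pi_1(S_c)$ is generated by $\pi_1\widehat X$ and any loop that crosses $\rho$ exactly once.

Let $\gamma$ be a loop in $\widehat X$ that runs once along $o_1$ and otherwise stays in the capped surface $V$. It crosses $d$ once and misses $\rho$. So $f\gamma$ crosses $\rho$ exactly once. By (P2), $P(f\gamma)\in\Gamma$. Thus $\Pi_c\subset\Gamma$. ∎

## 6. The hyperelliptic groups

Let $\iota$ be the deck involution of $H_m\to D$, where $D$ is the disc. A curve is *symmetric* if it is isotopic to the preimage of an embedded arc joining two branch points. A *symmetric chain* $c_1,\dots,c_m$ is, up to isotopy, the preimage of an embedded path through all the branch points.

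We use the following standard facts ([FM, §9.4], [PV]). The twists of any symmetric chain generate $B_{m+1}$. This group commutes with $\iota$ and is transitive on symmetric curves. So all symmetric curves are admissible for $\phi$, and $\iota$ preserves winding numbers.

Fix an $\iota$-invariant hyperbolic metric with geodesic boundary. A nonseparating curve with $\iota$-invariant isotopy class is symmetric. Indeed, $\iota$ acts on its geodesic either as a reflection or freely. In the second case the geodesic would be the full preimage of a curve in $D$, and would separate.

We call the $k$ removed discs of $H_{m,k}$ *holes*. As in Section 2, $\delta$ splits the hole twists off the kernel of $\mathrm{Mod}(H_{m,k})\to\mathrm{Mod}(H_m)$. So the kernel of $\mathcal H_{m,k}\to B_{m+1}$ is $P_k(H_m)$. A neighbourhood of a symmetric chain avoiding the holes provides a section. This gives the semidirect product stated in the introduction.

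A *broom* is a tree configuration spanning $H_{m,k}$ that is obtained from a symmetric chain by replacing each end curve by one or more parallel copies, with one hole between any two consecutive copies.

**Lemma 6.1.** *The twists of any broom generate $\mathcal H_{m,k}$.*

*Proof.* They lie in $\mathcal H_{m,k}$, and the case $k=0$ is clear. If $k>0$, choose a hole $d$. It lies between twins, so the group they generate contains $\Pi_d$ by Lemma 2.3. This is the kernel of the capping map $\mathcal H_{m,k}\to\mathcal H_{m,k-1}$. After capping, the twins are isotopic and we obtain a broom in $H_{m,k-1}$. The result follows by induction. ∎

Let $\Gamma\le \mathrm{Mod}(S)[\phi]$. We say that $(S,\Gamma)$ has

* *type E* if $\Gamma=\mathrm{Mod}(S)[\phi]$ and $S$ contains an $E_6$ configuration of admissible curves;
* *type H* if it is homeomorphic to some $(H_{m,k},\mathcal H_{m,k})$.

In all cases below, $\Gamma$ contains twists about curves forming a basis of $H_1(S)$. By (W3) it therefore determines the framing.

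**Lemma 6.2.** *The twists of a spanning tree configuration with at least two curves generate a group of type E or H.*

*Proof.* If the tree contains $E_6$, apply Theorem C(3). Otherwise, each vertex of degree at least 3 has at most one neighbour that is not a leaf. So the tree is a path whose end vertices have been replaced by bunches of leaves. Capping the boundary components between consecutive leaves of each bunch gives the neighbourhood of a chain. Thus the configuration is a broom. ∎

**Lemma 6.3.** *The group $\mathcal H_{m,k}$ equals $\mathrm{Mod}(H_{m,k})[\phi]$ if $m\le3$, and has infinite index in it if $m\ge4$.*

*Proof.* For $m=2$ we have $B_3=\mathrm{Mod}(H_2)$. A chain of three curves is also a broom in $H_{2,1}$, so $B_4=\mathrm{Mod}(H_3)[\phi]$. This settles $m=3$.

For $m\ge4$, choose a torus $Y$ containing a unit curve $c$. The twist $T_{\partial Y}$ preserves $\phi$. If a nonzero power of it lay in $\mathcal H_{m,k}$, then $\iota$ would preserve $Y$ up to isotopy in $H_m$. Since $\iota$ acts as $-1$ on homology, it would preserve every nonseparating curve of $Y$ up to isotopy. Then $c$ would be symmetric, hence admissible, which is a contradiction. ∎

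## 7. Positive braids

Braid relations and cyclic permutations of a word preserve the homeomorphism type of $(\Sigma_\beta,MG(\beta))$ [F, Propositions 2.1 and 2.2 and their proofs]. They preserve the closure, and hence primeness. The next lemma is classical.

**Lemma 7.1.** *If $\beta$ has a brick, these moves transform it into a word ending in a square $\sigma_i^2$.*

*Proof.* Suppose that no word obtainable from $\beta$ contains a square. By Tits' solution of the word problem in Coxeter groups, all these words are reduced in the symmetric group. Moreover, any subword can be replaced by any other reduced word for the same permutation.

Suppose we have reached $u\,\sigma_j\sigma_{j+1}\cdots\sigma_{N-1}$, where $u$ is a word in $\sigma_1,\dots,\sigma_{j-1}$. This holds initially with $j=N$. Rewrite $u$ as $u'\sigma_{j-1}u''$, with $u',u''$ words in $\sigma_1,\dots,\sigma_{j-2}$. Commute $u''$ to the end and cycle it to the front. This lowers $j$ by one. We finally reach $\sigma_1\cdots\sigma_{N-1}$, which is shorter than $\beta$, a contradiction. ∎

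**Lemma 7.2.** *Let $\Delta$ be a boundary component of $\Sigma_\beta$, where $\beta$ need not be prime. Suppose the corresponding link component has $s$ strands, $n$ self-crossings, and total linking number $\ell$ with the other components. Then $\phi_\beta(\Delta)=s-n-\ell$.*

*If there are other components, then $\phi_\beta(\Delta)\le0$. If in addition $\phi_\beta(\Delta)=-1$, then $\Delta$ is unknotted and $\ell=2$.*

*Proof.* Draw each oriented disc as a rectangle, with all its bands attached along the right side in the order of the word. Take the horizontal line field on the rectangles, and continue it along the cores of the bands. It is orientable, because each band joins an even disc to an odd one. A brick makes two half-turns in opposite directions, so this field represents $\phi_\beta$.

The curve $\Delta$ runs along $2n+2\ell$ sides of bands. Between two of them it turns by $-\pi$, except that it turns by $+\pi$ on each of its $s$ passages around the back of a disc. This gives the formula.

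The number $n-s+1$ is twice the genus of the braid surface of $\Delta$ alone. So it is even and nonnegative, and it vanishes only if $\Delta$ is unknotted. If there are other components, then $\ell\ge1$ because the diagram is connected and positive. The remaining claims follow. ∎

**Lemma 7.3.** *Suppose $\beta$ is prime and $(\Sigma_\beta,MG(\beta))=(H_{m,k},\mathcal H_{m,k})$. Then the geodesics in $H_m$ representing the bricks project onto the edges of a connected plane graph $K\subset D$, whose vertices are all the branch points. Several bricks may give the same edge. Two bricks meet exactly when their edges have exactly one common endpoint. In particular, $\Lambda_\beta$ is a line graph.*

*Proof.* Each brick is dual to another, so it is nonseparating in $H_m$. Its twist commutes with $\iota$, so it is symmetric. Two distinct brick geodesics meet at most once. So their projections can meet only at branch points, since any other common point would have two preimages.

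The mod 2 intersection number of two bricks is therefore the number of common endpoints of their edges. Finally, $H_1(H_m;\mathbb F_2)$ is the space of even sets of branch points, and a symmetric curve corresponds to its pair of endpoints. The bricks span this space, so $K$ is connected and contains every branch point. ∎

**Lemma 7.4.** *In the situation of Lemma 7.3, suppose that $\beta=\beta_0\sigma_i$ and that $\sigma_i$ occurs in $\beta_0$. Let $\alpha$ be the cocore of the last band. Then there is a broom in $H_{m,k}$ whose union crosses $\alpha$ exactly once.*

*Proof.* The arc $\alpha$ crosses one brick once and misses the others. We may move $\alpha$ and the holes together by an isotopy of $H_m$, since pulling back a broom by such an isotopy gives a broom. The complement in $H_m$ of $\alpha$ and the holes that it touches is connected. So the other holes can be moved to any positions in this complement. Let $\widetilde K$ be the preimage of $K$.

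*Case 1: $\alpha$ joins a hole to a different hole or to $\partial H_m$.* Take a broom with $k+1$ copies of $c_1$. An arc crossing only the first copy joins the first hole to $\partial H_m$. If $H_m$ has two boundary components, applying $\iota$ gives a broom and an arc reaching the other one. If $k\ge2$, an arc crossing only the second copy joins two holes.

The union of $\alpha$ with the discs that it touches is contractible. It can therefore be isotoped in $H_m$ to the corresponding model.

*Case 2: both ends of $\alpha$ lie on $\partial H_m$.* Straighten $\alpha$ to a geodesic arc in $H_m$, and perturb it off a branch point if necessary. It then crosses $\widetilde K$ at exactly one point.

The outer face of $K$ is a collar of $\partial D$, and its preimage is a collar of $\partial H_m$. Both halves of $\alpha$ lie in this preimage. So the outer face lies on both sides of the edge that is crossed, and there is a properly embedded arc $\bar\alpha\subset D$ crossing $K$ only at the image of the crossing point. In a collar, a path from a given inner boundary point to the outer boundary is unique up to homotopy. Thus $\alpha$ is homotopic, and hence isotopic, to a lift of $\bar\alpha$.

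There are branch points on both sides of $\bar\alpha$. Choose an embedded path through all the branch points that crosses $\bar\alpha$ once. The corresponding symmetric chain crosses $\alpha$ once. Since $m\ge2$, one of its end curves misses $\alpha$. Replace that curve by $k+1$ parallel copies, and put the holes between them.

*Case 3: both ends of $\alpha$ lie on the same hole.* Close $\alpha$ up through this hole to a nonseparating curve $\hat\alpha\subset H_m$. It suffices to show that $\hat\alpha$ is symmetric. For then we can choose a symmetric chain with $c_1=\hat\alpha$, and a broom with $k+1$ copies of $c_1$ in which $\hat\alpha$ runs through the hole between two consecutive copies. The arc $\alpha$ crosses only $c_2$, once.

Cutting $\Sigma_\beta$ along $\alpha$ gives $\Sigma_{\beta_0}$. Its two new boundary components are isotopic in $H_m$ to $\hat\alpha$, with opposite orientations. By Lemma 7.2, both have winding number at most zero. Hence
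$$\phi(\hat\alpha)=0.$$

Straighten $\hat\alpha$ to a geodesic. If it passes through a branch point, it is $\iota$-invariant and we are done. Otherwise it crosses $\widetilde K$ once. The rest of it is an embedded arc in a component $\widetilde U$ of the preimage of a face $U$ of $K$.

Suppose first that $\hat\alpha$ is isotopic to a curve that projects injectively to $D$. This holds if $\widetilde U\to U$ is one-to-one. The image encloses an even number $2h$ of branch points. Its two lifts are exchanged by $\iota$ and bound a subsurface of Euler characteristic $2-2h$. By (W2), $|\phi(\hat\alpha)|=h-1$. So $h=1$, and $\hat\alpha$ is symmetric.

If $\widetilde U\to U$ is not one-to-one, then $U$ is the outer face, $m$ is even, and $\widetilde U$ is an annulus covering $U$ twice. There are two isotopy classes of embedded arcs in this annulus with the given ends on its inner boundary. One of them is parallel to less than half of the inner boundary. It gives a curve $\gamma$ that projects injectively, so $|\phi(\gamma)|=h-1$ with $2h\le m$. If $\hat\alpha$ is isotopic to $\gamma$, the previous paragraph applies.

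Otherwise $\hat\alpha$ is obtained by sliding $\gamma$ across $\partial H_m$. Since $\phi(\partial H_m)=1-m$, formula (1) shows that this changes the winding number by $\pm(m-2)$. Hence $m-2=h-1\le m/2-1$, and so $m=2$. In $H_2$ every nonseparating curve is symmetric. ∎

**Proposition 7.5.** *For every prime $\beta$, the pair $(\Sigma_\beta,MG(\beta))$ has type E or H.*

*Proof.* We use induction on the number of bricks. Two bricks give $(H_2,B_3)$.

Suppose there are more. By Lemma 7.1 we may assume $\beta=\beta_0\sigma_i^2$. Put $\beta'=\beta_0\sigma_i$. The last brick $a$ can meet only the preceding brick in its column. Since $\Lambda_\beta$ is connected, that brick exists and $a$ is a leaf. So $\sigma_i$ occurs in $\beta_0$, and $\beta'$ is prime.

The surface $\Sigma_\beta$ is obtained from $\Sigma_{\beta'}$ by attaching a handle, and $MG(\beta)=\langle MG(\beta'),T_a\rangle$. The arc $a\cap\Sigma_{\beta'}$ runs through the last band of $\beta'$, with its ends on opposite sides of that band. It is therefore isotopic to the cocore $\alpha$, which is nonseparating.

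If $\beta'$ has type E, then so does $\beta$, by Theorem C(2). If $\beta'$ has type H, take the broom given by Lemma 7.4. Together with $a$ it forms a tree configuration spanning $\Sigma_\beta$. Its twists generate $MG(\beta)$ by Lemma 6.1, so Lemma 6.2 applies. ∎

**Proof of Theorem A.** By Proposition 7.5 and Lemmas 6.3 and 7.3, it remains to show that $\Lambda_\beta$ is not a line graph in type E.

Suppose it is, with two-element subsets of a finite set $I$. Sending each brick to its subset defines a linear map $H_1(\Sigma_\beta;\mathbb F_2)\to\mathbb F_2^I$. This map carries the intersection form to the dot product. The brick twists preserve the set of classes that map to two-element subsets. By the transitivity in Theorem C(1), every admissible curve maps to a two-element subset.

Apply this to an admissible $E_6$ configuration, labelled as in Section 5. If $a_3$ maps to $\{p,q\}$, then the subsets of $a_0,a_2,a_4$ each contain exactly one of $p,q$. Two of them contain the same one. Being orthogonal, these two subsets are equal. But $a_1$ or $a_5$ meets exactly one of the two corresponding curves, a contradiction. ∎

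**Proof of Corollary B.** Suppose $\beta$ has type H. By Lemma 7.2 and the hypothesis, $k=0$. So there are $m$ bricks, and they correspond bijectively to the edges of $K$, which is a tree.

Let $Q$ be the matrix of the symmetrized Seifert form in the basis of bricks, with its sign chosen so that the diagonal entries are 2. Its other entries are $\pm1$ for adjacent bricks and $0$ otherwise. Let $Q_0$ be the Gram matrix of the vectors $e_p-e_q$, one for each edge $pq$ of $K$. It represents the root lattice $A_m$, and its entries have the same absolute values as those of $Q$.

A triangle of $\Lambda_\beta$ consists of the bricks of a subword $\sigma_i\sigma_j\sigma_i\sigma_j\sigma_i=\sigma_i^2\sigma_j\sigma_i^2$ with $|i-j|=1$. The closure of this subword on its three strands is $T(2,4)$, whose form is definite. So both $Q$ and $Q_0$ are positive definite on every triangle. This means that the product of the three off-diagonal signs is $+1$ in both matrices.

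The cycle space of the line graph of a tree is generated by triangles. Hence $Q=Q_0$ after changing the signs of some basis vectors.

Baader [Ba, Theorem 2] proved that a prime positive braid link with definite symmetrized Seifert form is one of the links $A_n$, $D_n$, $E_6$, $E_7$, $E_8$, and that its form is the corresponding root lattice. So the closure of $\beta$ is the link $A_m=T(2,m+1)$, contrary to the hypothesis. Thus $\beta$ has type E. ∎

**Proof of Corollary D.** By [F, Theorem 1], the geometric monodromy group is $MG(\beta)$ for a positive braid representing the link of the singularity. Links of singularities are prime, and the link is $T(2,n)$ only in type $A$.

An unknotted component of total linking number 2 is a smooth branch that meets the union of the other branches with multiplicity 2. That union is then either smooth, or has multiplicity 2 and is transverse to the branch. These cases give types $A$ and $D$ respectively; compare [F, Remark 5.1]. So Corollary B applies.

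The monodromy group preserves the Hamiltonian framing [PS], which therefore agrees with $\phi_\beta$. The vanishing cycles form a nonempty invariant set of admissible curves, so by transitivity they are all the admissible curves. Finally, as observed in [PS], the fundamental group of the discriminant complement surjects onto $\mathbb Z$. The monodromy group has finite abelianization by Theorem C(1), so the representation is not injective. ∎

**Example.** Theorem A settles the two families in [F, Remark 5.2].

* The linking graph of $\sigma_1\sigma_2^2\sigma_1\sigma_2^{n-4}\sigma_3\sigma_2^2\sigma_3$ is $\widetilde D_n$. This is the line graph of a path of $n-1$ edges with both end edges doubled.
* The linking graph of $(\sigma_1\cdots\sigma_r\sigma_r\cdots\sigma_1)^2$ is the line graph of a path of $2r$ edges with every second edge doubled.

For $n\ge5$ and $r\ge2$ respectively, the genus is at least 2. So in both families the monodromy group has infinite index in the framed mapping class group.
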